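\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title[Volume growth and optimal heat kernel lower bounds]
{Volume Growth and Optimal Heat Kernel Lower Bounds for Fractional Powers
of the Laplace--Beltrami Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Let \(V(x,r)\) be the volume of a geodesic ball in a complete Riemannian
manifold, and let \(p^{(\alpha)}_t\) be the kernel of
\(\exp(-t(-\Delta)^{\alpha/2})\). We prove that
\[
 p^{(\alpha)}_t(x,x)\geq\frac{c_\alpha}{V(x,t^{1/\alpha})}
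\]
on every such manifold when \(0<\alpha<1\). For \(1\leq\alpha\leq2\) the
inequality fails, even under volume doubling. We then determine the optimal
on-diagonal lower bound for subordinate Brownian motions under an arbitrary
subexponential bound on \(V(o,r)\). If \(V(o,r)\leq r^d\), it is
\(t^{-d/\alpha}\) times \(1\), \((\log\log t)^{-d}\), or
\((\log t)^{-d(1-1/\alpha)}\), according as \(\alpha<1\), \(\alpha=1\), or
\(\alpha>1\). The loss is confined to a sparse set of scales. Cheng's solution
of Grigor'yan's Problem~26 follows from the first inequality by integration.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Consider a connected complete Riemannian manifold \(M\) without boundary, with
volume measure \(\mu\) and nonnegative Laplacian \(A=-\Delta\). Put
\(V(x,r)=\mu(B(x,r))\), where \(B(x,r)\) is the open geodesic ball. For
\(0<\alpha\leq2\), let \(p^{(\alpha)}_t(x,y)\) be the kernel of
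\(\exp(-tA^{\alpha/2})\). It is the transition density of the
\(\alpha\)-process, and \(p_t=p^{(2)}_t\) is the heat kernel.

We ask what the volumes of balls about one point \(o\) say about returns to
\(o\). Cheng \cite{Cheng} recently solved Problem~26 of \cite{Grigoryan1999}
by showing that the \(\alpha\)-process is recurrent whenever
\begin{equation}
 \int^\infty\frac{dt}{V(o,t^{1/\alpha})}=\infty .
 \label{eq:test}
\end{equation}
Recurrence is the divergence of \(\int^\infty p^{(\alpha)}_t(o,o)\,dt\). So
Cheng's theorem is an integrated form of the inequality
\begin{equation}
 p^{(\alpha)}_t(o,o)\geq\frac{c}{V(o,t^{1/\alpha})}.
 \label{eq:pointwise}
\end{equation}
The proof in \cite{Cheng} estimates energies of cutoff functions and does not
bound the kernel at a given time. We decide when \eqref{eq:pointwise} is true,
and find what replaces it when it is false.

The closest earlier results are those of Coulhon and Grigor'yan \cite{CG};
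see \cite{LustPiquard} for Markov chains. They proved \eqref{eq:pointwise} for
\(\alpha=2\) assuming both volume doubling at \(o\) and the matching upper
bound for \(p_t(o,o)\). From \(V(o,r)\leq Cr^d\) alone they obtained
\(p_t(o,o)\geq c(t\log t)^{-d/2}\), and they showed that the logarithm cannot
simply be omitted. They also treated regular superpolynomial growth.
Subordinating their estimate gives
\(p^{(\alpha)}_t(o,o)\geq ct^{-d/\alpha}(\log t)^{-d/2}\), which to our
knowledge is the best previous bound for \(\alpha<2\). The recent volume tests
in \cite{Cheng2,GHHS,GPS,QinSun} concern Green functions and nonlinear
inequalities rather than the kernel at a prescribed time.

Our first theorem shows that the answer changes at \(\alpha=1\).

\begin{theorem}
\label{thm:dichotomy}
\leavevmode
\begin{enumerate}
\item For \(0<\alpha<1\) there is \(c_\alpha>0\), depending only on
\(\alpha\), such that on every complete manifold
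\[
 p^{(\alpha)}_t(x,x)\geq\frac{c_\alpha}{V(x,t^{1/\alpha})}
 \qquad(x\in M,\ t>0).
\]
\item There is a complete three-dimensional manifold with
\(V(x,r)\asymp r^2\min\{r,1\}\), uniformly in \(x\in M\) and \(r>0\), on which
\[
 \inf_{x\in M,\ t\geq1}V(x,t^{1/\alpha})\,p^{(\alpha)}_t(x,x)=0
 \qquad\text{for every }\alpha\in[1,2].
\]
\end{enumerate}
\end{theorem}

In particular, volume doubling alone does not imply the on-diagonal lower
bound for the ordinary heat kernel.

To state the optimal bound, let \(\phi\) be the Laplace exponent of a
subordinator without killing, and let \(p^\phi_t\) be the kernel of
\(e^{-t\phi(A)}\). We always assume
\begin{equation}
 \liminf_{\lambda\to\infty}\phi(\lambda)/\log\lambda>0;
 \label{eq:standing}
\end{equation}
otherwise the local Weyl law makes \(p_t^\phi(o,o)\) infinite for all \(t\).
Define the length scale \(\ell(t)\) and the sums \(R_{j,N}(t)\) by
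\[
 t\,\phi\bigl(\ell(t)^{-2}\bigr)=1,
 \qquad
 R_{j,N}(t)=\sum_{k=j}^N\ell(t/k).
\]
For the \(\alpha\)-process, \(\ell(t)=t^{1/\alpha}\). Let
\(v:(0,\infty)\to(0,\infty)\) be nondecreasing and unbounded, with
\(\log v(r)=o(r)\). No regularity is required of \(v\). Call an integer
\(N\geq0\) \emph{admissible at time \(t\)} if
\begin{equation}
 v\bigl(R_{j,N}(t)\bigr)\geq e^{N-j+1}\qquad(1\leq j\leq N),
 \label{eq:admissible}
\end{equation}
and let \(N_v(t)\) be the largest admissible integer. Condition
\eqref{eq:admissible} says that a staircase with steps of height one and widths
\(\ell(t/N),\dots,\ell(t/2),\ell(t)\) has its corners under the graph of
\(\log v\).

\begin{theorem}
\label{thm:main}
Let \(\phi\) and \(v\) be as above.
\begin{enumerate}
\item If \(M\) is complete and \(V(o,r)\leq v(r)\) for large \(r\), then
\[
 p^\phi_t(o,o)\geq\tfrac1{15}\,e^{-N_v(9t)}\qquad\text{for all large }t.
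\]
\item For every \(n\geq2\) there are a complete rotationally symmetric metric
on \(\R^n\) with pole \(o\), and times \(t_i\to\infty\), such that
\(V(o,r)\leq v(r)\) for large \(r\) and
\[
 p^\phi_{1000t_i}(o,o)\leq e^6\,e^{-N_v(t_i)}.
\]
\end{enumerate}
\end{theorem}

Thus \(e^{-N_v(t)}\) is the best lower bound that follows from \(V\leq v\), up
to absolute constants in front of it and in front of \(t\). Put
\[
 L_\alpha(t)=
 \begin{cases}
 1,&0<\alpha<1,\\
 \log\log t,&\alpha=1,\\
 (\log t)^{1-1/\alpha},&1<\alpha\leq2.
 \end{cases}
\]

\begin{corollary}
\label{cor:rates}
Let \(0<\alpha\leq2\), \(d>0\), and \(0<\beta<1\). For large \(r\) and \(t\),
\begin{align*}
 V(o,r)\leq C_0r^d&\quad\Longrightarrow\quad
 p^{(\alpha)}_t(o,o)\geq c\,\bigl(t^{1/\alpha}L_\alpha(t)\bigr)^{-d},\\
 V(o,r)\leq e^{r^\beta}&\quad\Longrightarrow\quad
 p^{(\alpha)}_t(o,o)\geq\exp\bigl(-Ct^{\beta/(\alpha+\beta-\alpha\beta)}\bigr).
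\end{align*}
In each case there is a manifold with the stated volume bound on which the
reverse inequality holds, with another constant, along a sequence
\(t_i\to\infty\).
\end{corollary}

The next theorem shows that such bad times are rare. It applies in particular
to Brownian motion.

\begin{theorem}
\label{thm:most}
Suppose that \(V(o,r)\leq C_0r^d\) for large \(r\), and let
\(0<\varepsilon<1\). There are \(c=c(d,\varepsilon)>0\) and a set
\(\mathcal B\subset[1,\infty)\), both independent of \(\phi\), such that
\[
 \limsup_{R\to\infty}\frac1{\log R}\int_{\mathcal B\cap[1,R]}\frac{dr}r
 \leq\varepsilon,
 \qquad
 p^\phi_t(o,o)\geq\frac{c}{V(o,\ell(t))}
 \quad\text{if }\ell(t)\in[1,\infty)\setminus\mathcal B.
\]
\end{theorem}

The lower bounds come from the wave equation. If \(\psi(0)=1\) and the Fourier
transform of \(\psi\) is supported in \((-r,r)\), then the kernel of
\(\psi(\sqrt A)\) at \(o\) has integral one and lives in \(B(o,r)\). Its squared
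\(L^2\)-norm is therefore at least \(1/V(o,r)\). This use of finite propagation
speed goes back to Cheeger, Gromov, and Taylor \cite{CGT}, and Sikora
\cite{Sikora} applied the method to on-diagonal estimates. Polynomial analogues
on graphs appear in \cite{Carne,FiolGarriga}. We take for \(\psi\) a product of
functions \(\sin(a\xi)/(a\xi)\), as in the classical construction of Ingham
\cite{Ingham}. One factor, with \(a\asymp\ell(t/k)\), is needed for each level
\(e^{-k}\) of \(e^{-t\phi(\xi^2)}\). The threshold \(\alpha=1\) is the threshold
for convergence of \(\sum_k k^{-1/\alpha}\).

For the converse, each factor becomes an annulus of comparable width across
which the volume is multiplied by \(e\). Producing a drift by rapid growth of
this kind is the idea behind the examples in \cite{BarlowPerkins,CG}; the point
here is to match the widths to the multiplier. Our examples have collapsed
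regions, and we make no claim of optimality within manifolds of bounded
geometry.

Section~\ref{sec:framework} introduces the spectral measure at a point, and
Section~\ref{sec:lower} bounds it from below. Sections~\ref{sec:radial}
and~\ref{sec:doubling} construct the two examples. Section~\ref{sec:proofs}
completes the proofs and recovers the recurrence test.

\section{Analytic and probabilistic framework}
\label{sec:framework}

\subsection{The spectral measure at a point}

Let \(E\) be the spectral resolution of \(\sqrt A\) on \(L^2(M,\mu)\), and fix
an integer \(m>\frac14\dim M\). By interior elliptic estimates, the functional
\(f\mapsto((1+A)^{-m}f)(o)\) is bounded on \(L^2\). Let \(k_o\in L^2\)
represent it, and set
\[
 \nu(d\xi)=(1+\xi^2)^{2m}\,\|E(d\xi)k_o\|_2^2\qquad(\xi\geq0).
\]
Then
\begin{equation}
 \int(1+\xi^2)^{-2m}\,d\nu=\|k_o\|_2^2<\infty,
 \label{eq:tempered}
\end{equation}
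and this number is bounded in terms of the metric on any fixed neighborhood of
\(o\).

Let \(F\) be a real Borel function for which
\(\widetilde F(\xi)=(1+\xi^2)^mF(\xi)\) is bounded, and put
\(K_F=\widetilde F(\sqrt A)k_o\). This is the kernel of \(F(\sqrt A)\) with one
variable fixed at \(o\):
\begin{equation}
 \langle K_F,f\rangle=\bigl(F(\sqrt A)f\bigr)(o),
 \qquad
 \langle K_F,K_G\rangle=\int FG\,d\nu .
 \label{eq:kernel}
\end{equation}
In particular \(p_t(o,o)=\int e^{-t\xi^2}d\nu\). If \(F\) has bounded support,
then \(K_F\) is smooth and \(K_F(o)=\int F\,d\nu\).

We use finite propagation speed in the following form \cite{CGT}: if
\(f\in L^2\) vanishes on \(B(o,r)\) and \(|s|<r\), then \(\cos(s\sqrt A)f\)
vanishes on \(B(o,r-|s|)\).

\subsection{The subordinated process and its length scale}

The function \(\phi\) is a Bernstein function with \(\phi(0)=0\); see
\cite{SSV}. It is concave and, by \eqref{eq:standing}, an increasing bijection
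of \([0,\infty)\). If \(\eta_t\) is the law of the subordinator at time \(t\),
Tonelli's theorem gives
\begin{equation}
 p^\phi_t(o,o)=\int p_u(o,o)\,\eta_t(du)=\int e^{-t\phi(\xi^2)}\,d\nu(\xi).
 \label{eq:diagonal}
\end{equation}
By \eqref{eq:standing} and \eqref{eq:tempered}, this is finite for large \(t\).
Concavity gives \(\phi(a\lambda)\leq a\phi(\lambda)\) for \(a\geq1\), and hence
\begin{equation}
 \ell(at)\geq\sqrt a\,\ell(t)\qquad(a\geq1).
 \label{eq:scaling}
\end{equation}

\begin{lemma}
\label{lem:N}
The number \(N_v(t)\) is finite. As \(t\to\infty\), we have
\(N_v(t)\to\infty\) and \(N_v(t)=o(t)\).
\end{lemma}

\begin{proof}
Every fixed \(N\) is admissible for large \(t\), since \(v\) and \(\ell\) are
unbounded. If \(N\geq1\) is admissible, then \eqref{eq:admissible} with
\(j=\lceil N/2\rceil\) gives
\begin{equation}
 N/2\leq\log v\bigl(N\ell(2t/N)\bigr).
 \label{eq:half}
\end{equation}
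If also \(N\geq\delta t\), the right side is at most
\(\log v(N\ell(2/\delta))=o(N)\). Thus
\(N_v(t)\leq\max\{\delta t,C_\delta\}\) for every \(\delta>0\).
\end{proof}

\section{A volume inequality for the spectral measure}
\label{sec:lower}

\begin{lemma}
\label{lem:wave}
Let \(\theta\) be a smooth even probability density with compact support in
\((-r,r)\), and put \(\psi(\xi)=\int\cos(s\xi)\theta(s)\,ds\). Then
\[
 \int\psi^2\,d\nu\geq\frac1{V(o,r)}.
\]
\end{lemma}

\begin{proof}
We have \(\psi(\sqrt A)=\int\cos(s\sqrt A)\theta(s)\,ds\). If \(f\in L^2\)
vanishes on \(B(o,r)\), then \(\psi(\sqrt A)f\) vanishes near \(o\). By
\eqref{eq:kernel}, \(K_\psi=0\) almost everywhere outside \(B(o,r)\).

By completeness there is \(f\in C_c^\infty(M)\) equal to \(1\) on \(B(o,r)\).
Since \(Af\) vanishes on that ball and
\[
 \cos(s\sqrt A)f=f-\int_0^s(s-u)\cos(u\sqrt A)Af\,du,
\]
we have \(\psi(\sqrt A)f=1\) near \(o\). Therefore
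\[
 1=\langle K_\psi,f\rangle=\int_{B(o,r)}K_\psi\,d\mu
 \leq V(o,r)^{1/2}\|K_\psi\|_2 .
\]
Now apply \eqref{eq:kernel} with \(F=G=\psi\).
\end{proof}

\begin{lemma}
\label{lem:lower}
For every \(\varepsilon>0\) there is \(C_\varepsilon=C(M,o,\varepsilon)\) such
that, for all \(t>0\) and all integers \(1\leq j\leq N\),
\begin{equation}
 \frac1{V\bigl(o,\varepsilon+eR_{j,N}(t)\bigr)}
 \leq e^j\,p^\phi_t(o,o)+C_\varepsilon e^{-2(N-j+1)}.
 \label{eq:lower}
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth even probability density with compact support in
\((-\varepsilon,\varepsilon)\), and let \(\chi\) be its Fourier transform. Then
\(|\chi|\leq1\), and \(C_\varepsilon=\int\chi^2d\nu\) is finite by
\eqref{eq:tempered}. Write \(\ell_k=\ell(t/k)\). Convolve the density with the
uniform densities on \([-e\ell_k,e\ell_k]\) for \(j\leq k\leq N\). The result
satisfies the hypothesis of Lemma~\ref{lem:wave} with
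\(r=\varepsilon+eR_{j,N}(t)\), and
\[
 \psi(\xi)=\chi(\xi)\prod_{k=j}^N\frac{\sin(e\ell_k\xi)}{e\ell_k\xi}.
\]

Put \(s=t\phi(\xi^2)\). Every factor has modulus at most \(1\). If \(k\leq s\),
then \(\ell_k\xi\geq1\), so the \(k\)-th factor has modulus at most \(e^{-1}\).
When \(s<N\), this applies to at least \((s-j)_+\) of the factors, and hence
\(\psi(\xi)^2\leq e^{j-s}\). When \(s\geq N\), it applies to all of them. Thus
\[
 \psi(\xi)^2\leq e^je^{-t\phi(\xi^2)}+e^{-2(N-j+1)}\chi(\xi)^2 .
\]
Integrate against \(\nu\), and use \eqref{eq:diagonal} and
Lemma~\ref{lem:wave}.
\end{proof}

\section{Radial metrics and staircases}
\label{sec:radial}

We use two kinds of radial manifolds.
\begin{itemize}
\item[(I)] \(\R^n\) with a smooth metric \(dr^2+\sigma(r)^2d\vartheta^2\).
\item[(II)] \(X_f=\R^2\times(\R/2\pi\Z)\) with the metric
\(|dx|^2+f(x)^2dz^2\), where \(0<f\leq1\) is a smooth function of \(r=|x|\).
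\end{itemize}
In both cases \(o\) is a point at which \(r=0\). Put
\[
 U(\rho)=\mu\{r<\rho\},\qquad h=U/U',\qquad \tau(\rho)=\int_0^\rho h(s)\,ds .
\]
On functions of \(r\), the Laplacian is \(u\mapsto(U'u')'/U'\). In case (I),
\(U(\rho)=V(o,\rho)\).

The next lemma is an estimate of the type familiar from the spectral theory of
strings \cite{KacKrein}. It involves only the region \(\{r\leq\rho\}\).

\begin{lemma}
\label{lem:upper}
Let \(\xi>0\), with \(\xi<1\) in case \textup{(II)}. If \(2\xi h\leq1\) on
\((0,\rho]\), then
\[
 \nu[0,\xi]\leq\frac{\exp\bigl(4\xi^2\tau(\rho)\bigr)}{U(\rho)}.
\]
\end{lemma}

\begin{proof}
Let \(K=K_F\), where \(F=\mathbf1_{[0,\xi]}\). In case (I), \(K\) is a function
of \(r\) by symmetry. In case (II), the functions independent of \(z\) form a
reducing subspace for \(A\), and \(A\geq1\) on its orthogonal complement because
\(f\leq1\). So \(K\) is independent of \(z\), and again a function of \(r\).

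Define
\[
 Tg(r)=\int_0^r\frac1{U'(s)}\int_0^sg\,dU\,ds .
\]
Induction gives \(|T^kg(r)|\leq\sup_{[0,r]}|g|\,\tau(r)^k/k!\). Hence
\(u_\zeta=\sum_{k\geq0}(-\zeta^2T)^k1\) converges and solves
\(u_\zeta=1-\zeta^2Tu_\zeta\). A smooth function \(g\) on \(M\) depending only
on \(r\) satisfies \(g=g(o)-TAg\). We iterate this identity for \(g=K\). We have
\((A^kK)(o)=\int_{[0,\xi]}\zeta^{2k}d\nu(\zeta)\), and elliptic estimates give
\(|A^kK|\leq C\xi^{2k}\) on compact sets. The remainder therefore tends to zero,
and
\begin{equation}
 K(r)=\int_{[0,\xi]}u_\zeta(r)\,d\nu(\zeta).
 \label{eq:spherical}
\end{equation}

Fix \(\zeta\leq\xi\), and write \(u=u_\zeta\), \(I(r)=\int_0^ru\,dU\), and
\(D=2uU-I\). Then \(u'=-\zeta^2I/U'\). Both \(u\) and \(D\) are positive for
small \(r>0\). As long as they remain positive and \(r\leq\rho\),
\[
 u'\geq-2\zeta^2hu,
 \qquad
 D'=uU'-2\zeta^2hI\geq uU'(1-4\zeta^2h^2)\geq0 .
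\]
So neither vanishes on \((0,\rho]\), and \(u\geq e^{-2\xi^2\tau(\rho)}\) there.
By \eqref{eq:spherical} and Cauchy--Schwarz,
\[
 \nu[0,\xi]\,U(\rho)\,e^{-2\xi^2\tau(\rho)}
 \leq\int_{\{r<\rho\}}K\,d\mu
 \leq\bigl(U(\rho)\,\nu[0,\xi]\bigr)^{1/2}.
\]
This is the assertion.
\end{proof}

A step of width \(w\) will contribute about \(w^2\) to \(\tau\). With the widths
\(\ell(t/k)\) themselves, the sum of these contributions can be too large by a
logarithm, as it is for Brownian motion. The following lemma corrects the
widths.

\begin{lemma}
\label{lem:widths}
Let \(\ell_1,\dots,\ell_N\) be positive numbers with \(k\ell_k^2\)
nonincreasing. There are \(0<w_k\leq\ell_k\) such that, for \(1\leq j\leq N\),
\[
 \sum_{k=j}^N\ell_k\leq3\sum_{k=j}^Nw_k,
 \qquad
 \sum_{k=j}^Nw_k^2\leq4j\ell_j^2 .
\]
\end{lemma}

\begin{proof}
Group the indices into blocks according to the integer \(q\) for which
\(k\ell_k^2\in(2^{q-1},2^q]\). Each block is an interval. On a block with last
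index \(b\), put \(w_k=\ell_b\). Within the block
\(\ell_k\leq\ell_b\sqrt{2b/k}\). For \(j\) in the block it follows that
\[
 \sum_{k=j}^b\ell_k
 \leq2\sqrt{2b}\,\ell_b\bigl(\sqrt b-\sqrt{j-1}\bigr)
 \leq2\sqrt2\,(b-j+1)\,\ell_b .
\]
Summing over blocks gives the first inequality. A block contributes at most
\(b\ell_b^2\leq2^q\) to \(\sum w_k^2\). These bounds decrease geometrically, and
the one for the block containing \(j\) is less than \(2j\ell_j^2\). This gives
the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
We construct a positive piecewise smooth function \(h\) and define \(U\) by
\((\log U)'=1/h\). Let \(U\) be the Euclidean volume function of \(\R^n\) up to
the radius \(\varrho\) at which it equals \(1\). Choose \(r_*>\varrho\) with
\(v(r_*)\geq e^3\), and put \(h=r_*-\varrho\) on \((\varrho,r_*]\). Then
\begin{equation}
 1\leq U(r_*)\leq e^{-2}v(r_*).
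 \label{eq:induction}
\end{equation}

\emph{One stage.} Suppose that \(h\) is defined on \((0,r_*]\) and that
\eqref{eq:induction} holds. Put \(y=1+\log U(r_*)\) and \(q=\lceil y\rceil+3\).
Choose \(r_0\geq r_*+1\) with \(v(r_0)\geq e^{2q}\), and put \(h=r_0-r_*\) on
\((r_*,r_0]\). Then \(U\leq v/e\) on this interval, and \(\log U(r_0)=y\).

Next choose \(t\), and write \(N=N_v(t)\) and \(\ell_k=\ell(t/k)\). By
Lemma~\ref{lem:N}, all sufficiently large \(t\) satisfy
\begin{equation}
 N>2q,\qquad \sup_{(0,r_0]}h\leq\ell_N,\qquad \int_0^{r_0}h\leq\ell_N^2 .
 \label{eq:core}
\end{equation}
By \eqref{eq:scaling}, \(k\ell_k^2\) is nonincreasing. Take \(w_k\) from
Lemma~\ref{lem:widths}, and put
\[
 \rho_{N+1}=r_0,\qquad \rho_k=\rho_{k+1}+3w_k\qquad(k=N,\dots,1).
\]
Then \(\rho_k\geq R_{k,N}(t)\). On \((\rho_{k+1},\rho_k]\) put \(h=6w_k\) if
\(k>N-2q\), and \(h=3w_k\) otherwise. With \(i=N-k+1\), we obtain
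\(\log U(\rho_k)=y+\max\{i/2,i-q\}\). Since \(q-4<y\leq q-3\),
\begin{equation}
 i-4\leq\log U(\rho_k)\leq\max\{i,2q\}-3 .
 \label{eq:heights}
\end{equation}
On \((\rho_{k+1},\rho_k]\) we have \(v\geq e^{2q}\). If \(k<N\), we also have
\(v\geq v(R_{k+1,N}(t))\geq e^{i-1}\) by admissibility. Hence \(U\leq e^{-2}v\)
on \([r_0,\rho_1]\), and \eqref{eq:induction} holds with \(\rho_1\) in place of
\(r_*\). We repeat the stage indefinitely, with times \(t\) tending to infinity.

\emph{The manifold.} The jumps of \(h\) form a discrete set. Choose a smooth
positive \(\widetilde h\leq h\), equal to \(h\) near \(0\), with
\(\int_0^\infty(1/\widetilde h-1/h)\leq1\). The corresponding function
\(\widetilde U\) satisfies \(U\leq\widetilde U\leq eU\), so
\(\widetilde U\leq v\) for large \(r\). Define \(\sigma\) by
\(|\mathbb S^{n-1}|\sigma^{n-1}=\widetilde U'\). This gives a smooth complete
metric of type (I) with \(V(o,r)=\widetilde U(r)\).

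\emph{The estimate.} Fix a stage, and put \(\zeta_k=1/(18\ell_k)\) for
\(1\leq k\leq N\). By \eqref{eq:core} and Lemma~\ref{lem:widths},
\[
 \sup_{(0,\rho_k]}\widetilde h\leq6\ell_k,
 \qquad
 \int_0^{\rho_k}\widetilde h\leq\ell_N^2+18\sum_{j=k}^Nw_j^2\leq73k\ell_k^2 .
\]
Since \(4\cdot73<18^2\), Lemma~\ref{lem:upper} and \eqref{eq:heights} give
\[
 \nu[0,\zeta_k]\leq e^k/U(\rho_k)\leq e^{2k+3-N}.
\]
Let \(t'=1000t\). By concavity,
\(t'\phi(\zeta_k^2)\geq18^{-2}t'\phi(\ell_k^{-2})\geq3k\). Fix \(t_0\) with
\(p^\phi_{t_0}(o,o)<\infty\). If \(t'\geq2t_0\), then \eqref{eq:diagonal} gives
\begin{align*}
 p^\phi_{t'}(o,o)
 &\leq\sum_{k=0}^{N-1}e^{-3k}\,\nu[0,\zeta_{k+1}]
   +e^{-3N/2}\,p^\phi_{t_0}(o,o)\\
 &\leq\frac{e^{5-N}}{1-e^{-1}}+e^{-3N/2}\,p^\phi_{t_0}(o,o).
\end{align*}
This is at most \(e^{6-N}\) at all sufficiently late stages.
\end{proof}

\section{A doubling example}
\label{sec:doubling}

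We first realize the staircase for \(\alpha=1\) on a manifold of type (II).
We then attach a flat sheet through small necks. The flat sheet makes the
volumes of all balls regular, but the process seldom enters it within the
relevant time.

\begin{lemma}
\label{lem:profile}
For every integer \(R\geq2\) there are \(\Lambda\geq R\) and a smooth radial
function \(f:\R^2\to(0,1]\), equal to \(1\) outside a compact set and with
\(|\nabla f|\leq1\), such that on \(X_f\)
\[
 p^{(1)}_{7\Lambda}(o,o)\leq\frac{C}{R\Lambda^2}.
\]
The constant \(C\) is absolute.
\end{lemma}

\begin{proof}
Let \(\omega:[0,\infty)\to[0,1]\) be smooth, zero near \(0\), and equal to \(1\)
on \([e^{-R},\infty)\). For \(0<r\leq R\) put
\[
 U_0(r)=\frac{r^2}R\exp\Bigl(-\int_r^R\omega(s)e^{R-s}\,ds\Bigr),
 \qquad h_0=\frac{U_0}{U_0'},
 \qquad F(r)=\frac{U_0'(r)}{2\pi r}.
\]
Then \(1/h_0=2/r+\omega(r)e^{R-r}\), and therefore
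\begin{equation}
 h_0(r)\leq\min\{r/2,\,e^{r-R}\},
 \qquad
 U_0(r)\geq R^{-1}r^2\exp(-e^{R-r}).
 \label{eq:profile}
\end{equation}
The function \(F\) is constant near \(0\). It satisfies
\(0<F\leq(2+R)/(2\pi R)<1\); for \(r\geq e^{-R}\) use \(ae^{1-a}\leq1\), and
for \(r<e^{-R}\) use \(re^{R-r}\leq1\). Extend \(F\) smoothly, with values in
\((0,1]\), so that \(F=1\) on \([R+1,\infty)\). Put \(f(x)=F(|x|/\Lambda)\). On
\(X_f\) we have \(U(\Lambda r)=2\pi\Lambda^2U_0(r)\) and
\(h(\Lambda r)=\Lambda h_0(r)\) for \(r\leq R\).

We claim that
\begin{equation}
 \nu[0,y/\Lambda]\leq\frac{Ce^{6y}}{R\Lambda^2}\qquad(0\leq y<\Lambda).
 \label{eq:exponential}
\end{equation}
By monotonicity we may assume \(y\geq1\). We apply Lemma~\ref{lem:upper} with
frequency \(y/\Lambda\) and radius \(\Lambda\rho\), using \eqref{eq:profile}.
If \(2y\leq e^{R-1}\), take \(\rho=R-\log(2y)\geq1\). Then \(2yh_0\leq1\) on
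\((0,\rho]\), and \(4y^2\int_0^\rho h_0\leq2y\). Moreover \(R\leq2y\rho\), so
\(U_0(\rho)\geq Re^{-2y}/(4y^2)\). If \(2y>e^{R-1}\), take \(\rho=1/y\). Then
again \(2yh_0\leq1\) on \((0,\rho]\), while \(4y^2\int_0^\rho h_0\leq1\),
\(U_0(\rho)\geq R^{-1}y^{-2}e^{-2ey}\), and \(R^2\leq Cy\). In both cases
\eqref{eq:exponential} follows.

By \eqref{eq:exponential},
\(\int_{[0,1)}e^{-7\Lambda\xi}d\nu\leq C/(R\Lambda^2)\). For large \(\Lambda\),
the metric on \(\{|x|<1\}\) does not depend on \(\Lambda\). Hence
\eqref{eq:tempered} gives
\(\int_{[1,\infty)}e^{-7\Lambda\xi}d\nu\leq C_Re^{-6\Lambda}\). It remains to
take \(\Lambda\) large, which also ensures \(|\nabla f|\leq1\).
\end{proof}

\begin{lemma}
\label{lem:stability}
Let \(X=X_f\) be as in Lemma~\ref{lem:profile}, and let \(Z\subset X\) be a
closed discrete set not containing \(o\). Given \(s,\varepsilon>0\), there is an
open set \(W\ni o\), relatively compact in \(X\setminus Z\), with the following
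property. If a complete manifold \(M\) contains an isometric copy of a
neighborhood of \(\overline W\), then
\[
 p^{(1),M}_s(o,o)\leq p^{(1),X}_s(o,o)+\varepsilon .
\]
\end{lemma}

\begin{proof}
Fix a small ball \(B\) about \(o\) whose closure misses \(Z\), and consider
smooth domains \(W\supset\overline B\). For \(y\in M\setminus\overline B\), the
function \((u,x)\mapsto p^M_u(y,x)\), extended by zero to \(u\leq0\), solves the
heat equation on \(\R\times B\). Its integral over \(B\) is at most \(1\).
Interior parabolic estimates give \(p^M_u(y,o)\leq C_B\), where \(C_B\) depends
only on \(B\). Let \(T_W\) be the exit time of Brownian motion from \(W\). The
strong Markov property yields
\[
 p^M_u(o,o)\leq p^W_u(o,o)+C_B\,\mathbb P_o(T_W\leq u)
 \leq p^X_u(o,o)+C_B\,\mathbb P_o(T_W\leq u),
\]
where \(p^W\) is the Dirichlet heat kernel. The law of \(T_W\) is the same in
\(M\) and in \(X\). Brownian motion on \(X\) does not explode, since \(X\) is flat
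outside a compact set, and it does not hit the countable set \(Z\). Thus
\(T_W\to\infty\) almost surely as \(W\) exhausts \(X\setminus Z\). Integrate
against \(\eta_s(du)\), and apply dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(2)]
For each \(R\geq2\) take \(f_R\) and \(\Lambda_R\) from
Lemma~\ref{lem:profile}, with base point \((0,\pi)\). Add finitely many points to
\(\Z^2\) to obtain a set \(Z_R\) such that each \(x\in\R^2\) lies within distance
\(f_R(x)\) of \(Z_R\). Apply Lemma~\ref{lem:stability} to \(Z_R\times\{0\}\),
with \(s=7\Lambda_R\) and \(\varepsilon=1/(R\Lambda_R^2)\), to obtain \(W_R\).
Choose an open disc in \(\R^2\) containing the projection of \(\overline{W_R}\),
the added points, and the closure of \(\{f_R<1\}\).

Translate these data by vectors \(x_R\in\Z^2\) so that the discs become disjoint
and locally finite. Together they define a function \(f\), equal to \(1\) outside
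the discs, and a closed discrete set \(Z\supset\Z^2\). Every \(x\) lies within
\(f(x)\) of \(Z\). Let \(X\) and \(Y\) be copies of
\(\R^2\times(\R/2\pi\Z)\), with metrics \(|dx|^2+f^2dz^2\) and \(|dx|^2+dz^2\).
Balls of radius \(r\) in \(Y\) have volume comparable to \(r^2\min\{r,1\}\).
Define
\[
 \Pi:X\to Y,\qquad \Pi(x,z)=\bigl(x,\,f(x)\arcsin(\sin z)\bigr).
\]
Since \(|\nabla f|\leq1\), this map is Lipschitz with an absolute constant. It is
proper, and \(\Pi_*\mu_X\leq2\mu_Y\). It fixes each point of \(Z\times\{0\}\),
and near such a point it is a diffeomorphism with an absolute bi-Lipschitz
constant.

For each \(a\in Z\), remove from \(Y\) a small ball centered at \((a,0)\), and
remove from \(X\) its local preimage near \((a,0)\). Glue the two boundary
spheres by \(\Pi\). Take the radius much smaller than \(f(a)\), than the distance
from \(a\) to the rest of \(Z\), and than the distance in \(X\) from \((a,0)\)
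to the translated sets \(\overline{W_R}\). Smooth the metric very near the glued
spheres, changing it by a bounded factor. Call the resulting manifold \(M\).

The map \(\Pi\) on \(X\) and the identity on \(Y\) define a proper Lipschitz map
\(M\to Y\), under which the image of \(\mu\) is at most \(C\mu_Y\). Hence \(M\)
is complete and \(V(y,r)\leq Cr^2\min\{r,1\}\).

For the lower bound, note that the removed sets are small, widely separated, and
uniformly bi-Lipschitz to balls. Removing them changes intrinsic distances and
volumes of balls in either sheet by bounded factors only. This proves
\(V(y,r)\geq cr^2\min\{r,1\}\) for \(y\) in the sheet \(Y\). Now let \(y=(x,z)\)
lie in the sheet \(X\). It is within distance \(C_1f(x)\) of the sheet \(Y\). If
\(r\geq2C_1f(x)\), then \(B(y,r)\) contains a ball of radius \(r/2\) centered in
that sheet. If \(r<2C_1f(x)\), then the sheet \(X\) alone contributes \(cr^3\),
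because \(f\asymp f(x)\) within distance \(f(x)/2\) of \(x\). Thus
\(V(y,r)\asymp r^2\min\{r,1\}\) everywhere.

Finally, put \(o_R=(x_R,\pi)\in X\) and \(s_R=7\Lambda_R\). For \(\alpha\geq1\) we
have \(e^{-a^\alpha}\leq e^{1-a}\) for all \(a\geq0\). Hence
\eqref{eq:diagonal} and the two lemmas give, on \(M\),
\[
 V(o_R,s_R)\,p^{(\alpha)}_{s_R^\alpha}(o_R,o_R)
 \leq e\,V(o_R,s_R)\,p^{(1)}_{s_R}(o_R,o_R)\leq C/R\longrightarrow0 .
 \qedhere
\]
\end{proof}

\section{Proof of the lower bounds and consequences}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(1)]
Since \(\alpha<1\), there is \(j=j(\alpha)\) with
\(e\sum_{k\geq j}k^{-1/\alpha}\leq\frac12\). Take \(o=x\) and
\(\varepsilon=t^{1/\alpha}/2\) in Lemma~\ref{lem:lower}. The radius in
\eqref{eq:lower} is then at most \(t^{1/\alpha}\) for every \(N\). Letting
\(N\to\infty\) proves the assertion with \(c_\alpha=e^{-j}\).
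\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The integer \(N=N_v(9t)+1\) is not admissible at time \(9t\). So there is
\(1\leq j\leq N\) such that
\[
 v\bigl(R_{j,N}(9t)\bigr)<e^{i},\qquad i=N-j+1.
\]
By Lemma~\ref{lem:N}, \(R_{j,N}(t)\geq\ell(t/N)\to\infty\) as \(t\to\infty\).
Consequently \(i\to\infty\). By \eqref{eq:scaling}, for large \(t\),
\[
 1+eR_{j,N}(t)\leq3R_{j,N}(t)\leq R_{j,N}(9t).
\]
Lemma~\ref{lem:lower} with \(\varepsilon=1\) now gives
\(e^{-i}\leq e^jp^\phi_t(o,o)+Ce^{-2i}\). For large \(t\) the last term is at
most \(\frac12e^{-i}\). Hence
\[
 p^\phi_t(o,o)\geq\tfrac12e^{-N-1}\geq\tfrac1{15}e^{-N_v(9t)}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
By Theorem~\ref{thm:main} it suffices to compute \(N_v\). Let \(v(r)=C_0r^d\)
and \(H_N=\sum_{k=1}^Nk^{-1/\alpha}\). If \(N\) is admissible, then
\(e^N\leq C_0(t^{1/\alpha}H_N)^d\). This forces \(N\leq C\log t\), and so
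\(e^N\leq C(t^{1/\alpha}L_\alpha(t))^d\).

Conversely, let \(N\) be the largest integer with
\(e^N\leq c(t^{1/\alpha}L_\alpha(t))^d\). For large \(t\) we have
\(H_N\asymp L_\alpha(t)\), with constants independent of \(c\). For
\(1\leq j\leq N\),
\[
 H_N\leq(1+j^{1+1/\alpha})\sum_{k=j}^Nk^{-1/\alpha}
 \leq Ce^{j/d}\sum_{k=j}^Nk^{-1/\alpha}.
\]
Hence \(N\) is admissible if \(c\) is small. Thus
\(e^{N_v(t)}\asymp(t^{1/\alpha}L_\alpha(t))^d\).

Now let \(v(r)=e^{r^\beta}\). Since
\(R_{j,N}(t)\geq(N-j+1)(t/N)^{1/\alpha}\), the integer \(N\) is admissible
whenever \(N^{1-\beta}\leq(t/N)^{\beta/\alpha}\). By \eqref{eq:half}, the same
inequality is necessary up to a constant factor. Thus
\(N_v(t)\asymp t^{\beta/(\alpha+\beta-\alpha\beta)}\).
\end{proof}

The remaining two arguments use only the case \(\alpha=\frac12\) of
Theorem~\ref{thm:dichotomy}(1), which reads
\begin{equation}
 \int e^{-\sqrt{r\xi}}\,d\nu(\xi)\geq\frac{c}{V(o,r)}\qquad(r>0).
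 \label{eq:root}
\end{equation}
We also use \(\int e^{-\sqrt\xi/2}d\nu<\infty\), which follows from
\eqref{eq:tempered}.

\begin{proof}[Proof of Theorem~\ref{thm:most}]
Put \(a_k=\nu[0,2^{-k}]\) for \(k\geq0\). For \(r\geq1\), the frequencies
\(\xi>(\log r)^4/r\) contribute at most \(Ce^{-(\log r)^2/2}\) to
\eqref{eq:root}. Hence \(\nu[0,(\log r)^4/r]\geq cr^{-d}\) for large \(r\). It
follows that \(b_k=-\log_2a_k\) is finite and nondecreasing, and that
\(b_k\leq(d+1)k\) for large \(k\).

We now use the rising sun argument. Put \(L=(d+1)/\varepsilon\). Call \(k\geq1\)
\emph{good} if \(Lk-b_k=\max_{0\leq j\leq k}(Lj-b_j)\). This running maximum
increases by at most \(L\) at a good index, and does not increase at any other
index. At a large index \(K\) it is at least \((1-\varepsilon)LK\). So at least
\((1-\varepsilon)K-O(1)\) of the indices up to \(K\) are good.

If \(k\) is good, then \(a_{k-j}\leq2^{Lj}a_k\) for \(0\leq j\leq k\). Apply
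\eqref{eq:root} with \(r=2^{k-1}\), and split the integral dyadically:
\[
 \frac c{V(o,2^{k-1})}
 \leq a_k\Bigl(1+\sum_{j=1}^k2^{Lj}\exp(-2^{j/2-1})\Bigr)
 +C\exp(-2^{k/2-2}).
\]
The last term is \(o(a_k)\). Hence \(a_k\geq c_L/V(o,2^{k-1})\) for all large
good \(k\). If \(2^{k-1}\leq\ell(t)\leq2^k\) for such a \(k\), then
\[
 p^\phi_t(o,o)\geq e^{-1}\nu[0,1/\ell(t)]\geq e^{-1}a_k
 \geq\frac{c_L}{e\,V(o,\ell(t))}.
\]
Let \(\mathcal B\) be the union of the intervals \([2^{k-1},2^k]\) over the
remaining \(k\geq1\).
\end{proof}

Although \eqref{eq:pointwise} fails for \(\alpha\geq1\), its validity for one
\(\alpha<1\) gives the integrated statement for every order.

\begin{corollary}
\label{cor:recurrence}
If \(\alpha>0\) and \eqref{eq:test} holds, then
\[
 \int_1^\infty t^{\alpha/2-1}p_t(o,o)\,dt=\infty .
\]
\end{corollary}

\begin{proof}
Condition \eqref{eq:test} says that
\(\int_1^\infty r^{\alpha-1}V(o,r)^{-1}dr=\infty\). Multiply \eqref{eq:root} by
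\(r^{\alpha-1}\), integrate over \(r\geq1\), and use
\[
 \int_1^\infty r^{\alpha-1}e^{-\sqrt{r\xi}}\,dr
 \leq C_\alpha\,\xi^{-\alpha}e^{-\sqrt\xi/2}.
\]
This gives \(\int_{[0,1]}\xi^{-\alpha}d\nu=\infty\). The assertion follows,
because \(\int_1^\infty t^{\alpha/2-1}e^{-t\xi^2}dt\geq c\,\xi^{-\alpha}\) for
\(\xi\leq1\).
\end{proof}

For \(\alpha<2\), the conclusion is the Green function criterion for recurrence
of the \(\alpha\)-process \cite[Section~16]{Grigoryan1999}, so we recover the
theorem of \cite{Cheng}. For \(\alpha=4\), the integral is the one that governs
biparabolicity \cite{FarajiGrigoryan,GPS}. We record
Corollary~\ref{cor:recurrence} to show that the pointwise theorem contains these
tests, and claim no priority for it.

\end{document}
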